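\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Focusing NLS]{A one-particle proof of scattering below the ground
state for the non-radial focusing NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $H^1$ solutions below the ground state scatter for
the $\dot H^{1/2}$-critical focusing NLS in dimensions $d\geq3$, with no
symmetry assumption. The proof uses neither concentration compactness nor an
interaction Morawetz inequality. It rests on the ordinary Morawetz identity
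with the weight $\sqrt{\lambda^2t^2+|x|^2}$, where $\lambda$ is large.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$. This note concerns the long-time behavior of complex-valued
solutions to the focusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\Delta)u=-F(u),\qquad F(u)=|u|^{\frac4{d-1}}u,\\
u(0)=u_0\in H^1(\R^d),
\end{cases}
\end{equation}
whose scaling-critical space is $\dot H^{1/2}$. Throughout, we set
\[
r=\tfrac{2(d+1)}{d-1},
\]
so that $F(u)=|u|^{r-2}u$ and the conserved \emph{mass} and \emph{energy} are
\[
M(u)=\|u\|_{L^2}^2,\qquad
E(u)=\tfrac12\|\nabla u\|_{L^2}^2-\tfrac1r\|u\|_{L^r}^r.
\]

A \emph{solution} on an interval $I\ni0$ is a function $u\in C(I;H^1)$ with
\[
u(t)=e^{it\Delta}u_0+i\int_0^te^{i(t-s)\Delta}F(u(s))\,ds,\qquad t\in I.
\]
It is \emph{global} if $I=\R$, and it \emph{scatters} if in addition
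$\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$ for some
$u_\pm\in H^1$. Scattering fails for the standing wave $e^{it}Q$, where the
\emph{ground state} $Q$ is the positive radial $H^1$ solution of
$-\Delta Q+Q=F(Q)$. The following theorem says that it holds below $Q$.

\begin{theorem}\label{T}
Let $d\geq3$, and let $u_0\in H^1(\R^d)$ obey
\begin{equation}\label{sub}
M(u_0)E(u_0)<M(Q)E(Q),\qquad
\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}.
\end{equation}
Then \eqref{nls} has a global solution, and this solution scatters.
\end{theorem}

For $d=3$, Theorem~\ref{T} is due to Holmer and Roudenko \cite{HR} for radial
data and to Duyckaerts, Holmer, and Roudenko \cite{DHR} in general. Other
dimensions and powers were treated in \cite{AN,FXC,Guevara}. These works use
the concentration compactness method of Kenig and Merle \cite{KM}. Dodson and
Murphy found proofs that avoid it. For radial data \cite{DM1}, they combined a
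virial/Morawetz estimate with the radial Sobolev embedding and a scattering
criterion of Tao \cite{Tao}. For general data \cite{DM2}, they used an
interaction (two-particle) Morawetz estimate. That estimate is averaged over
the centers and radii of a family of balls, each with its own Galilean boost,
and is turned into a space-time bound by a lattice decomposition and local
smoothing.

We show that a one-particle identity with a single explicit weight is enough
for general data. The idea is easiest to see when $xu_0\in L^2$. With
$v=e^{-i|x|^2/4t}u$, the pseudoconformal law of Ginibre and Velo \cite{GV} can
be written
\[
\tfrac{d}{dt}E(v)
=-\tfrac1t\bigl[\|\nabla v\|_{L^2}^2-\tfrac{d}{d+1}\|v\|_{L^r}^r\bigr].
\]
The function $v$ need not lie below the ground state, but $|v|=|u|$ does, and
$|\nabla v|\geq|\nabla|u||$. By the sharp Gagliardo--Nirenberg inequality,
$E(v)\geq0$ and the bracket controls $\|u\|_{L^r}^r$. Hence
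$\int_1^\infty\|u\|_{L^r}^r\frac{dt}t<\infty$. No center of mass has to be
tracked, because the quadratic phase removes the velocity $x/t$ at every point
at once.

This law is the Morawetz identity for the weight $|x|^2/t$. To handle all data
in $H^1$, we use $\sqrt{\lambda^2t^2+|x|^2}$ instead. This weight has bounded
gradient, it is still homogeneous of degree one in $(t,x)$, and its spatial
Hessian is almost a multiple of the identity where $|x|\ll\lambda t$. For
large $\lambda$, that region contains almost all of the mass for all $t\geq1$.
This fact takes the place of radial symmetry, and we obtain
\[
\int_1^T\|u(t)\|_{L^r}^r\,\frac{dt}{t}=o(\log T)\qtq{as}T\to\infty
\]
(Theorem~\ref{T:M}). The norm here is taken over all of $\R^d$, so a scalar
integral inequality for $\|u(t)\|_{L^r}$ finishes the proof
(Theorem~\ref{T:SC}). We need no fractional derivatives, local smoothing,
stability theory, or endpoint Strichartz estimates. The space-time bound that
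results depends on the profile of $u_0$. We do not recover the bound in terms
of $M(u_0)$ and $E(u_0)$ alone that is noted in \cite{DM2} as a by-product of
the method there.

The ingredients have earlier sources. The weight $\sqrt{t^2+|x|^2}$ and the
square that it produces are due to Nakanishi \cite{Nakanishi}, who used them
for defocusing equations. Convex functions of $x/t$ play a similar role in
Graf's propagation estimate \cite{Graf}. Inserting a phase into the sharp
Gagliardo--Nirenberg inequality is an idea of Banica \cite{Banica}, also used
in \cite{DR,DM2}, and our localization of that inequality follows \cite{DM1}.
Carles and Sparber \cite{CS} used the pseudoconformal law to prove scattering
of finite-variance solutions to the planar cubic--quintic NLS up to the ground
state mass. Among recent works, Su and Zhao \cite{SZ} pass from a function to
its modulus in an interaction estimate with time-dependent radius for the
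energy-critical problem. Jia \cite{Jia} studies \eqref{nls} in space-time
cones for $d\geq5$, taking Theorem~\ref{T} as an input, and a version of the
elementary bound \eqref{cone} below appears there. What we add is the
observation that Nakanishi's identity, with a large speed $\lambda$, is
coercive enough below the ground state to prove Theorem~\ref{T} directly.

Section~\ref{S2} lists the standard facts that we use and proves two
coercivity lemmas. Section~\ref{S3} contains the scattering criterion and
Section~\ref{S4} the Morawetz inequality. The two are combined in
Section~\ref{S5}.

\section{Preliminaries}\label{S2}

Constants $C$, and those implicit in $\lesssim$, may depend on $d$ and on the
solution $u$. They never depend on the parameters $t,\tau,T,\ell,R,\lambda$,
or $\eps$. A prime on an exponent denotes its H\"older conjugate. Subscripts
$j,k$ on $u$, $v$, and $a$ denote spatial derivatives, and repeated indices
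are summed. Note that $2<r<\frac{2d}{d-2}$, so that $H^1\subset L^r$.

\subsection{Local theory and linear estimates}
We take the following facts from \cite[Chapters~2 and~4]{Caz}. The dispersive
estimate is
\begin{equation}\label{dispersive}
\|e^{it\Delta}f\|_{L^p}\lesssim|t|^{-d(\frac12-\frac1p)}\|f\|_{L^{p'}},
\qquad 2\leq p\leq\infty.
\end{equation}
With $q=\frac{2(d+1)}d$, the pair $(q,r)$ is admissible. The corresponding
Strichartz estimate says that if $(i\partial_t+\Delta)w=G$ on an interval
$I\ni t_0$, then
\begin{equation}\label{strichartz}
\|w\|_{L^\infty(I;H^1)}+\|w\|_{L^q(I;W^{1,r})}
\lesssim\|w(t_0)\|_{H^1}+\|G\|_{L^{q'}(I;W^{1,r'})}.
\end{equation}
Each $u_0\in H^1$ gives rise to a unique maximal solution of \eqref{nls}. It
conserves $M$ and $E$, belongs to $L^q(I;W^{1,r})$ for each compact interval
$I$ in its lifespan, and is global if it is bounded in $H^1$.

We also use the usual local conservation laws. With $P=\Im(\bar u\nabla u)$,
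they read
\begin{align}
\partial_t|u|^2&=-2\nabla\cdot P,\label{mass}\\
2\partial_tP_k&=\partial_k\Delta|u|^2-4\partial_j\Re(\bar u_ju_k)
+\tfrac4{d+1}\partial_k|u|^r.\label{momentum}
\end{align}
For $H^1$ solutions they hold in the sense of distributions. To see this,
mollify \eqref{nls} in $x$, compute, and remove the mollifier using
$u\in C_tH^1\cap L^q_{t,\mathrm{loc}}W^{1,r}$ and $F(u)\in C_tL^{r'}$. In the
limit, the nonlinearity contributes $-2\Im(\bar uF(u))=0$ to \eqref{mass} and
\[
2\partial_k\Re(\bar uF(u))-4\Re(\bar u_kF(u))
=(2-\tfrac4r)\partial_k|u|^r=\tfrac4{d+1}\partial_k|u|^r
\]
to \eqref{momentum}. The densities $|u|^2$, $P$, $\bar u_ju_k$, and $|u|^r$
all belong to $C_tL^1_x$. We may therefore integrate both laws against any
smooth function that is bounded together with its derivatives.

\subsection{Variational analysis}
The sharp Gagliardo--Nirenberg inequality of Weinstein \cite{Weinstein} (see
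\cite{Kwong} for the uniqueness of $Q$) states that for $f\in H^1$,
\begin{equation}\label{GN}
\tfrac{d}{d+1}\|f\|_{L^r}^r\leq
\biggl[\frac{\|f\|_{L^2}\|\nabla f\|_{L^2}}
{\|Q\|_{L^2}\|\nabla Q\|_{L^2}}\biggr]^{\frac2{d-1}}\|\nabla f\|_{L^2}^2,
\end{equation}
with equality for $f=Q$. In particular,
$E(Q)=\frac1{2d}\|\nabla Q\|_{L^2}^2$. We also recall from
\cite[Theorem~6.17]{LL} that if $f\in H^1_{\mathrm{loc}}$, then
$|f|\in H^1_{\mathrm{loc}}$ and
\begin{equation}\label{dia}
\bigl|\nabla|f|\bigr|\leq|\nabla f|\quad\text{almost everywhere.}
\end{equation}

The first lemma is the standard energy trapping argument (cf.\ \cite{HR}).

\begin{lemma}[Trapping]\label{L:trap}
Let $u_0\neq0$ obey \eqref{sub}, and put
$\mu=\frac{M(u_0)E(u_0)}{M(Q)E(Q)}$. Then $0<\mu<1$, the solution $u$ is
global and bounded in $H^1$, and
\[
y(t):=\frac{\|u(t)\|_{L^2}\|\nabla u(t)\|_{L^2}}
{\|Q\|_{L^2}\|\nabla Q\|_{L^2}}\leq\sqrt\mu\qtq{for all}t\in\R.
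\]
\end{lemma}

\begin{proof}
The conservation laws, \eqref{GN}, and the value of $E(Q)$ give
\[
1>\mu\geq y(t)^2\bigl[d-(d-1)y(t)^{\frac2{d-1}}\bigr]
\]
on the lifespan of $u$. Thus $y(t)\leq1$ implies $y(t)^2\leq\mu$. Since
$0<y(0)<1$ and $y$ is continuous, we get $\mu>0$ and $y\leq\sqrt\mu$ on the
whole lifespan. The mass is a positive constant, so $u$ is bounded in $H^1$
and hence global.
\end{proof}

For $R\geq1$, define
\[
\chi_R(x)=\bigl(1+\tfrac{|x|^2}{R^2}\bigr)^{-\frac34}\qtq{and}
m_R(t)=\int(1-\chi_R)|u(t)|^2\,dx.
\]
We have $0<\chi_R\leq1$ and $|\nabla\chi_R|\lesssim R^{-1}$, and $\chi_R$
increases to $1$ as $R\to\infty$. The power $-\frac34$ is chosen to match the
Hessian of the weight in Section~\ref{S4}.

\begin{lemma}[Coercivity]\label{L:C}
For $u$ as in Lemma~\ref{L:trap}, there is $\delta>0$ such that for all
$t\in\R$ and $R\geq1$,
\[
\bigl\|\chi_R\nabla|u(t)|\bigr\|_{L^2}^2-\tfrac d{d+1}\|u(t)\|_{L^r}^r
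\geq\delta\|u(t)\|_{L^r}^r-CR^{-1}-Cm_R(t)^{\frac1{d-1}}.
\]
\end{lemma}

\begin{proof}
Let $A=\|\chi_R\nabla|u|\|_{L^2}$, so that $A\leq\|\nabla u\|_{L^2}\lesssim1$
by \eqref{dia}. The function $f=\chi_R|u|$ has $\|f\|_{L^2}\leq\|u\|_{L^2}$
and $\|\nabla f\|_{L^2}\leq A+CR^{-1}$. Hence, by \eqref{GN} and
Lemma~\ref{L:trap},
\[
\tfrac d{d+1}\|f\|_{L^r}^r
\leq\biggl[\frac{\|u\|_{L^2}A}{\|Q\|_{L^2}\|\nabla Q\|_{L^2}}
\biggr]^{\frac2{d-1}}A^2+CR^{-1}
\leq\mu^{\frac1{d-1}}A^2+CR^{-1}.
\]
Next, $1-\chi_R^r\leq r(1-\chi_R)$ and $r=\frac2{d-1}+\frac{2d}{d-1}$, so the
H\"older and Sobolev inequalities give
\[
\|u\|_{L^r}^r-\|f\|_{L^r}^r\leq r\int(1-\chi_R)|u|^r\,dx
\leq r\,m_R(t)^{\frac1{d-1}}\|u\|_{L^{\frac{2d}{d-2}}}^{\frac{2d}{d-1}}
\lesssim m_R(t)^{\frac1{d-1}}.
\]
Together these prove the lemma with
$\delta=\frac d{d+1}\bigl(\mu^{-\frac1{d-1}}-1\bigr)$.
\end{proof}

\section{A scattering criterion}\label{S3}

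A solution that is bounded in $H^1$ scatters once its potential energy has
been small on a long enough and late enough time interval. This is a variant
of the criteria in \cite{Tao,DM2}. The splitting of the Duhamel integral into
the distant and the recent past is classical \cite{LS}. We treat the distant
past as in \cite{DM2}, and the recent past by fractional integration in time,
as in \cite{CW}.

\begin{theorem}[Scattering criterion]\label{T:SC}
Let $u$ be a solution to \eqref{nls} on $[0,\infty)$ that is bounded in $H^1$.
Assume that
\begin{equation}\label{sc}
\liminf_{\tau\to\infty}\int_\tau^{\tau+\ell}\|u(t)\|_{L^r}^r\,dt=0
\qtq{for every}\ell>0.
\end{equation}
Then $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
The function $g(t)=\|u(t)\|_{L^r}$ is bounded and continuous. For
$0\leq\tau<t$, write
\[
u(t)=e^{it\Delta}u_0+w(t)+i\int_\tau^te^{i(t-s)\Delta}F(u(s))\,ds,
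\]
where
\[
w(t)=i\int_0^\tau e^{i(t-s)\Delta}F(u(s))\,ds
=e^{i(t-\tau)\Delta}u(\tau)-e^{it\Delta}u_0.
\]
The second formula for $w$ shows that $\|w(t)\|_{L^2}\lesssim1$. Let
$p=\frac{2(d+1)}{d-3}$, with $p=\infty$ if $d=3$. H\"older's inequality gives
$\|F(u)\|_{L^{p'}}\leq\|u\|_{L^r}^{r-2}\|u\|_{L^2}\lesssim1$. So the first
formula and \eqref{dispersive} show that
\[
\|w(t)\|_{L^p}\lesssim\int_0^\tau(t-s)^{-\frac{2d}{d+1}}\,ds
\lesssim(t-\tau)^{-\frac2r}.
\]
Since $\frac1r=\frac12(\frac12+\frac1p)$, it follows that
$\|w(t)\|_{L^r}\lesssim(t-\tau)^{-1/r}$. We estimate the integral over
$[\tau,t]$ by \eqref{dispersive} with exponent $r$, and arrive at
\begin{equation}\label{scalar}
g(t)\leq\|e^{it\Delta}u_0\|_{L^r}+C(t-\tau)^{-\frac1r}
+C\int_\tau^t(t-s)^{-\frac d{d+1}}g(s)^{r-1}\,ds.
\end{equation}

For $T\geq\tau$, let $X(T)=\|g\|_{L^{2r}([\tau,T])}$. As
$\frac{r-2}{2r}=\frac1{d+1}$, the Hardy--Littlewood--Sobolev inequality shows
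that convolution with $|t|^{-d/(d+1)}$ maps $L^{2r/(r-1)}(\R)$ to
$L^{2r}(\R)$. Applying \eqref{scalar} for $t\geq\tau+\ell$, we find
\[
X(T)\leq\|g\|_{L^{2r}([\tau,\tau+\ell])}
+\|e^{it\Delta}u_0\|_{L^{2r}([\tau,\infty);L^r)}
+C\ell^{-\frac1{2r}}+CX(T)^{r-1}.
\]
The second term on the right tends to $0$ as $\tau\to\infty$. Indeed,
$e^{it\Delta}u_0$ belongs to $L^q_tL^r_x\cap L^\infty_tL^r_x$ by
\eqref{strichartz} and Sobolev embedding, and $q<2r$.

Let $\eps>0$ be small. Choose first $\ell$ large and then, by \eqref{sc} and
the boundedness of $g$, a large $\tau$ for which the first three terms add up
to at most $\eps$. Then $X\leq\eps+CX^{r-1}$. Since $r>2$ and $\eps$ is small,
$X$ never takes the value $2\eps$. As $X$ is continuous and $X(\tau)=0$, we
conclude that $X(T)<2\eps$ for all $T\geq\tau$.

Finally, $|\nabla F(u)|\lesssim|u|^{r-2}|\nabla u|$ and
$\frac1{q'}=\frac{r-2}{2r}+\frac1q$. By H\"older's inequality and
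\eqref{strichartz},
\begin{align*}
\|F(u)\|_{L^{q'}([\tau,T];W^{1,r'})}
&\lesssim X(T)^{r-2}\|u\|_{L^q([\tau,T];W^{1,r})}\\
&\lesssim\eps^{r-2}\bigl(1+\|F(u)\|_{L^{q'}([\tau,T];W^{1,r'})}\bigr).
\end{align*}
These norms are finite by the local theory. For small $\eps$ we may absorb the
last term and let $T\to\infty$, which gives
$F(u)\in L^{q'}([\tau,\infty);W^{1,r'})$. One more use of \eqref{strichartz}
yields
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}
\lesssim\|F(u)\|_{L^{q'}([t_1,t_2];W^{1,r'})}\to0
\]
as $t_2>t_1\to\infty$.
\end{proof}

\section{Time-dependent Morawetz inequality}\label{S4}

We come to the main estimate. The homogeneity of the weight turns the kinetic
terms into a square, \eqref{dia} removes the phase from this square, and
Lemma~\ref{L:C} then applies.

\begin{theorem}[Morawetz estimate]\label{T:M}
Let $u$ be as in Lemma~\ref{L:trap}. For all $\lambda\geq1$ and $T\geq1$,
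\begin{equation}\label{morawetz}
\int_1^T\|u(t)\|_{L^r}^r\,\frac{dt}t\lesssim\lambda^2+\eta(\lambda)\log T,
\qtq{where}\eta(\lambda)=\bigl[m_\lambda(0)+\lambda^{-1}\bigr]^{\frac1{d-1}}.
\end{equation}
Moreover, $\eta(\lambda)\to0$ as $\lambda\to\infty$.
\end{theorem}

\begin{proof}
The last claim follows from dominated convergence. For $t\geq1$, let
\[
a(t,x)=\sqrt{\lambda^2t^2+|x|^2}\qtq{and}
Z(t)=\int a_t|u|^2+2\nabla a\cdot P\,dx.
\]
All derivatives of $a$ of positive order are bounded for $t\geq1$. In
particular, $|a_t|\leq\lambda$ and $|\nabla a|\leq1$, so that
\begin{equation}\label{Zbound}
|Z(t)|\lesssim\lambda.
\end{equation}
From \eqref{mass} and \eqref{momentum},
\begin{equation}\label{Zprime}
\begin{aligned}
Z'(t)&=\int a_{tt}|u|^2+4a_{tk}P_k+4a_{jk}\Re(\bar u_ju_k)\,dx\\
&\quad-\int\tfrac4{d+1}(\Delta a)|u|^r+(\Delta^2a)|u|^2\,dx.
\end{aligned}
\end{equation}

The first derivatives of $a$ are homogeneous of degree zero in $(t,x)$, so
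Euler's identity gives
\[
a_{tk}=-\tfrac{x_j}ta_{jk}\qtq{and}
a_{tt}=-\tfrac{x_k}ta_{tk}=\tfrac{x_jx_k}{t^2}a_{jk}.
\]
On the other hand, $v=e^{-i|x|^2/4t}u\in H^1_{\mathrm{loc}}$ satisfies
\[
\Re(\bar v_jv_k)=\Re(\bar u_ju_k)-\tfrac{x_j}{2t}P_k-\tfrac{x_k}{2t}P_j
+\tfrac{x_jx_k}{4t^2}|u|^2.
\]
The first integrand in \eqref{Zprime} is therefore equal to
$4a_{jk}\Re(\bar v_jv_k)$.

Write $R=\lambda t$. The matrix $a_{jk}=a^{-1}\delta_{jk}-a^{-3}x_jx_k$ has
smallest eigenvalue $R^2a^{-3}=R^{-1}\chi_R^2$ and largest eigenvalue
$a^{-1}\leq R^{-1}$. Using \eqref{dia} and $|v|=|u|$, we get
\[
a_{jk}\Re(\bar v_jv_k)\geq R^{-1}\chi_R^2\bigl|\nabla|u|\bigr|^2
\qtq{and}\Delta a\leq dR^{-1}.
\]
Also $|\Delta^2a|\lesssim R^{-3}$ by scaling. We insert these bounds into
\eqref{Zprime} and apply Lemma~\ref{L:C}:
\begin{equation}\label{lower}
\begin{aligned}
\tfrac R4Z'(t)&\geq\bigl\|\chi_R\nabla|u|\bigr\|_{L^2}^2
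-\tfrac d{d+1}\|u\|_{L^r}^r-CR^{-2}\\
&\geq\delta\|u\|_{L^r}^r-CR^{-1}-Cm_R(t)^{\frac1{d-1}}.
\end{aligned}
\end{equation}

It remains to bound $m_R(t)$. Keeping $R$ fixed, we have by \eqref{mass}
\[
\bigl|\tfrac d{ds}m_R(s)\bigr|
=\biggl|2\int\nabla\chi_R\cdot P(s)\,dx\biggr|\lesssim R^{-1}.
\]
Integrating over $0\leq s\leq t$ and using $R=\lambda t\geq\lambda$ gives
\begin{equation}\label{cone}
m_R(t)\leq m_R(0)+CtR^{-1}\leq m_\lambda(0)+C\lambda^{-1}.
\end{equation}
Since also $R^{-1}\leq\lambda^{-1}\leq\eta(\lambda)$, the estimate
\eqref{lower} becomes
\[
\delta\|u(t)\|_{L^r}^r\leq\tfrac{\lambda t}4Z'(t)+C\eta(\lambda),
\qquad t\geq1.
\]
Divide by $t$, integrate over $[1,T]$, and use \eqref{Zbound} to obtain
\eqref{morawetz}.
\end{proof}

\section{Proof of the main result}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T}]
We may assume $u_0\neq0$. Lemma~\ref{L:trap} shows that $u$ is global and
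bounded in $H^1$.

Suppose that \eqref{sc} fails. Then there are $\ell,c>0$ and an integer
$n_0\geq1/\ell$ such that
\[
\int_{n\ell}^{(n+1)\ell}\|u(t)\|_{L^r}^r\,dt\geq c\qtq{for all}n\geq n_0.
\]
By Theorem~\ref{T:M}, for all $N>n_0$ and $\lambda\geq1$,
\[
\frac c\ell\sum_{n=n_0}^{N-1}\frac1{n+1}
\leq\int_1^{N\ell}\|u(t)\|_{L^r}^r\,\frac{dt}t
\lesssim\lambda^2+\eta(\lambda)\log(N\ell).
\]
Dividing by $\log N$ and letting $N\to\infty$, we get
$c/\ell\lesssim\eta(\lambda)$. This is false for large $\lambda$.

Thus \eqref{sc} holds, and Theorem~\ref{T:SC} provides
$u_+=\lim_{t\to+\infty}e^{-it\Delta}u(t)$ in $H^1$. The function
$\overline{u(-t)}$ solves \eqref{nls} with data $\bar u_0$, which also obeys
\eqref{sub}. Applying the same argument to it provides $u_-$.
\end{proof}

\end{document}
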